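# Local time and aging in a drifted Brownian potential of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reversible random walk on $\mathbb Z^d$ in the potential $W(x)-\kappa x_1/2$, where $W$ is Lévy's Brownian field and $\kappa>0$. We find the critical drift that separates ballistic from sub-ballistic motion. In the whole phase below it, we obtain the displacement exponent, the limit law of the supremum of the local time, the profile around the favorite site, and aging. For $d\ge2$ the increments of the potential have non-summable correlations, and no renewal structure is available. The stable process behind these limits is obtained instead by resampling the potential at the bottom of a valley before the walk enters it.

## 1. Introduction

### 1.1. Presentation of the model

Let $d\ge1$ and let $W$ be Lévy's Brownian field on $\mathbb R^d$, the continuous centered Gaussian field with covariance
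$$K_y(x):=E[W(x)W(y)]=\tfrac12(|x|+|y|-|x-y|).$$
For $\kappa>0$, put $V(x):=W(x)-\kappa x_1/2$. The diffusion in this potential has generator $\frac12e^V\operatorname{div}(e^{-V}\nabla)$. It has no local time at points when $d\ge2$, so we consider its lattice version. This is the continuous-time walk $X$ on $\mathbb Z^d$, started at $0$, which jumps from $x$ to each neighbor $y$ at rate $e^{-(V(y)-V(x))/2}$.

We write $P$ for the law of the potential, $P^V_x$ for the quenched law of the walk started at $x$, and $\mathbb P$ for the annealed law. Set
$$\mathcal L(t,x):=\int_0^t\mathbf 1_{X_s=x}\,ds,\qquad \mathcal L^*(t):=\max_x\mathcal L(t,x),\qquad H(n):=\inf\{t:X_t\cdot e_1=n\}.$$

In dimension one, the speed is positive exactly when $\kappa>1$, and $H(n)/n^{1/\kappa}$ has a stable limit when $\kappa<1$. This is due to Kesten, Kozlov and Spitzer [13] for walks, and to Kawazu and Tanaka [12] for the diffusion. For $\kappa<1$, localization and aging were proved in [7] and [1]. The almost sure behavior of the maximal local time is studied in [10] and [18]. Its limit law was found by Andreoletti, Devulder and Véchambre.

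**Theorem 1.1** ([2]). *For the one-dimensional diffusion with $0<\kappa<1$, the supremum of the local time at time $t$, divided by $t$, converges in annealed law to $\max(\mathcal I_1,\mathcal I_2)$. Here $(\mathcal Y_1,\mathcal Y_2)$ is an explicit two-dimensional $\kappa$-stable subordinator, $\varsigma:=\inf\{s:\mathcal Y_2(s)>1\}$, and*
$$\mathcal I_1:=\sup_{s<\varsigma}\Delta\mathcal Y_1(s),\qquad \mathcal I_2:=\big(1-\mathcal Y_2(\varsigma^-)\big)\frac{\Delta\mathcal Y_1(\varsigma)}{\Delta\mathcal Y_2(\varsigma)}.\tag{1.1}$$

The proof uses the geometry of the line: valleys are independent, and each of them must be crossed. Our aim is to show that the conclusion holds without this geometry.

For $d\ge2$, potentials of this kind without drift were studied by Durrett [6], Tanaka [17] and Mathieu [15]. With a drift, we know of no earlier proof even of the existence of a zero-speed phase. The closest results concern independent environments and rely on regeneration times. Fribergh and Hammond [8] found the critical bias and the displacement exponent on a percolation cluster. Fribergh and Kious [9] obtained scaling limits for heavy-tailed conductances, where a trap is a single edge. In our model the relevant valleys have diameter of order $\log t$, the walk can go around them, and the correlations between increments decay like $1/|x|$.

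### 1.2. Results

Let $(\mathcal H,\|\cdot\|)$ be the Cameron–Martin space of $W$. It is the closed span of the $K_y$, with $\langle g,K_y\rangle=g(y)$. Define
$$\gamma_d:=\inf\Big\{\tfrac12\|g\|^2:\ g\in\mathcal H,\ g(x)-\tfrac{x_1}2\ge1\text{ on }\partial O\text{ for some bounded open }O\ni0\Big\},\qquad \gamma:=\gamma_d\,\kappa.\tag{1.2}$$
We have $\gamma_1=1$, and $1<\gamma_d\le2+\sqrt2$ for all $d\ge2$ (Lemma 6.3). Our first theorem shows that the critical drift is $1/\gamma_d$.

**Theorem 1.2.** *Let $d\ge1$ and $\kappa>0$. Almost surely, $X_t\cdot e_1\to+\infty$ and $\mathcal L^*(H(n))=n^{1/\gamma+o(1)}$. Moreover:*

*(i) If $\gamma>1$, then $\mathbb E[H(n)]\le Cn$, and $X_t\cdot e_1/t$ stays bounded away from $0$ in probability as $t\to\infty$.*

*(ii) If $\gamma\le1$, then $X_t\cdot e_1=t^{\gamma+o(1)}$ almost surely.*

Assume now that $\gamma<1$. Put
$$Z(y):=W(y)+\tfrac\gamma2|y|,\qquad p_*:=P\big(Z>0\text{ on }\mathbb Z^d\setminus\{0\}\big).$$
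Since $K\ge0$, Slepian's inequality gives $p_*\ge\prod_{y\ne0}P(Z(y)>0)>0$. Let $Q$ be the law on $\ell^1(\mathbb Z^d)$ of $e^{-Z}$, conditioned on this event. The $\ell^1$ norm has finite mean under $Q$.

Let $(s_i,\lambda_i,\varphi_i)$ be a Poisson point process on $\mathbb R_+\times(0,\infty)\times\ell^1$ with intensity $ds\,\lambda^{-1-\gamma}d\lambda\,Q(d\varphi)$. Set $\mathcal R_i:=\|\varphi_i\|_1$ and
$$(\mathcal Y_1,\mathcal Y_2)(s):=\sum_{s_i\le s}(\lambda_i,\lambda_i\mathcal R_i),\qquad \lambda_i(s):=\min\Big\{\lambda_i,\ \frac{(s-\mathcal Y_2(s_i^-))_+}{\mathcal R_i}\Big\}.\tag{1.3}$$
Define $\mathcal I_1,\mathcal I_2$ from this $\gamma$-stable process by (1.1). Let $i^*$ be the index maximizing $\lambda_i(1)$, and let $F_t$ be a site maximizing $\mathcal L(t,\cdot)$. Our main result is the following.

**Theorem 1.3.** *Let $d\ge1$ and $0<\kappa<1/\gamma_d$. Under $\mathbb P$, as $t\to\infty$, the process $(\mathcal L^*(st)/t)_{s\ge0}$ converges in law to $(\sup_i\lambda_i(s))_{s\ge0}$, for locally uniform convergence. In particular,*
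$$\frac{\mathcal L^*(t)}t\ \Longrightarrow\ \max(\mathcal I_1,\mathcal I_2).$$
*The finite-dimensional laws of $\mathcal L(t,F_t+\cdot)/t$ converge to those of $\lambda_{i^*}(1)\varphi_{i^*}$.*

**Theorem 1.4.** *Under the same assumptions, let $k_t\to\infty$ with $k_t\le\log t$. For every $b>1$,*
$$\lim_{t\to\infty}\mathbb P\big(|X_{bt}-X_t|\le k_t\big)=\frac{\sin\pi\gamma}{\pi}\int_0^{1/b}y^{\gamma-1}(1-y)^{-\gamma}\,dy.$$
*Moreover, $\mathbb P(|X_t-F_t|\le k_t)$ converges to the probability that $\mathcal I_1<\mathcal I_2$.*

In (1.3), $t\lambda_i$ stands for the total local time at the bottom of a valley, and $t\lambda_i\mathcal R_i$ for the total time spent in it. Near the bottom, the drift is replaced by the isotropic cone $\gamma|y|/2$. The field $Z$ is familiar from the theory of Gaussian extremes [11]. We do not prove that a limiting velocity exists for $\gamma>1$, nor a limit law for the position when $\gamma<1$.

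The proof has three steps.

1. We bound the frequency with which the walk meets a rare local configuration.
2. We show that the cheapest valleys can be entered at no extra exponential cost. The transverse gradient of a function of $\mathcal H$ can be removed along a line at arbitrarily small cost, and the walk can then follow this line to the bottom.
3. We condition on everything except the small-scale part of the potential near a bottom. The depth is then Gaussian. Logarithmic tail estimates force the slope of its log-density to be close to $-\gamma$, which gives an exact Pareto limit, whatever the past of the walk.

The paper is organized as follows. Section 2 decomposes the potential and controls the range of the walk. Section 3 proves Theorem 1.2. Section 4 describes the bottom of a deep valley. Section 5 proves Theorems 1.3 and 1.4. Section 6 collects the Gaussian estimates.

### 1.3. Notation

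Constants $c,C>0$ may change from line to line. We always write $h:=\log t$. The closed Euclidean ball is $B(x,r)$, and $B(r):=B(0,r)$.

We use standard facts on electrical networks [14]. The walk is reversible for $\pi(x):=e^{-V(x)}$, with conductances $c(x,y):=e^{-(V(x)+V(y))/2}$. Put $c(x):=\sum_yc(x,y)$, and let $R(x)$ be the effective resistance from $x$ to infinity. Set
$$G(x,y):=E^V_x\mathcal L(\infty,y),\qquad G(x):=G(x,x)=\pi(x)R(x).$$
Let $G_\ell(x)$ be the analogue of $G(x)$ for the walk killed on leaving $B(x,\ell)$.

The function $G(x,y)/\pi(y)$ is symmetric, and it is the voltage of a unit current. Such a current is at most $1$ on each edge. So if $x$ and $y$ are joined by a path of total resistance $\varrho$, then
$$\Big|\frac{G(z,x)}{\pi(x)}-\frac{G(z,y)}{\pi(y)}\Big|\le\varrho\quad\text{for all }z.\tag{1.4}$$
The same holds for a killed walk. Reversibility also gives
$$P^V_x(X_s=y)=\frac{\pi(y)}{\pi(x)}P^V_y(X_s=x)\le\frac{\pi(y)G(y,x)}{\pi(x)G(x)}\le\frac{G(y)}{G(x)}.\tag{1.5}$$

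## 2. Decomposition of the potential and range of the walk

### 2.1. Scales and local events

Let $\mathcal W$ be a white noise on $\mathbb R^d\times(0,\infty)$. Let $\psi\ge0$ be a nonzero smooth radial function supported in $B(1)$, and put $\psi_x(z,s):=s^{-d/2}\psi((x-z)/s)$. Then
$$\|\psi_x-\psi_y\|_2^2=\int_0^\infty k(|x-y|/s)\,ds,\qquad k(u):=\|\psi(\cdot+ue_1)-\psi\|_2^2\le C\min(1,u^2).$$
We normalize $\psi$ so that this integral equals $|x-y|$, and take $W(x)=\mathcal W(\psi_x-\psi_0)$. Define
$$W_{\le a}(x):=\mathcal W(\psi_x\mathbf 1_{s\le a}),\qquad W_{>a}(x):=\mathcal W((\psi_x-\psi_0)\mathbf 1_{s>a}).$$
The first field is stationary and continuous, and the second is smooth. The pair $(W_{\le a},W_{>a})(a\,\cdot)$ has the law of $\sqrt a\,(W_{\le1},W_{>1})$.

For $L\ge1$, an event or a variable is *$L$-local* if it depends only on the noise in $\{|z|+s\le L\}$. This noise does not affect differences between values of $V$ outside $B(L)$. We write $E^x$ for the translate to $x$ of an event $E$. Define
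$$P^*(E):=\inf\Big\{\sum_iL_i^d\,P(E_i):\ E\subset\bigcup_iE_i\text{ a.s., each }E_i\text{ is }L_i\text{-local}\Big\}.$$
This set function is countably subadditive, and
$$P(E)\le P^*(E),\qquad P^*(E^x)\le(1+|x|)^dP^*(E).$$

For $a\in\{1,2,4,\dots\}$, let $\mathcal B_a$ be the event that somewhere in $B(a)$, either $|W_{\le a}|>a^{3/4}$, or the gradient or the Hessian of $W_{\le2a}-W_{\le a}$ has norm larger than $a^{-1/4}$. It is $5a$-local. Scaling and Gaussian concentration give $P(\mathcal B_a)\le Ce^{-c\sqrt a}$.

For real $a\ge1$, let $\Omega_a$ be the event that no $\mathcal B_{a'}$ with $a'\ge a$ occurs. Then
$$P^*(\Omega_a^c)\le Ce^{-c\sqrt a}.\tag{2.1}$$
Summing over scales, we have on $\Omega_a$
$$\sup_{B(a')}\big(|\nabla W_{>a'}|+|\nabla^2W_{>a'}|\big)\le Ca'^{-1/4}\ \text{ for dyadic }a'\ge a,\qquad |W(y)|\le C(a+|y|)^{3/4}\ \text{ for all }y.\tag{2.2}$$
In particular, $\Xi:=\sup_y|W(y)|/(1+|y|)^{3/4}$ has all its moments.

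### 2.2. Good sites

Call $x$ *good* if $\Omega_{a_0}^x$ occurs, where $a_0\ge4$ is a large dyadic constant. Let $\mathcal A_\ell$ be the event that, in every finite connected set containing $0$ and having at least $\ell$ sites, at least half of the sites are good.

**Lemma 2.1.** *If $a_0$ is large enough, then $P^*(\mathcal A_\ell^c)\le Ce^{-\ell^c}$.*

**Proof:** We use the coarse graining of lattice animals from [5]. Let $E_{a,w}$ be the event that some connected set of $w$ sites containing $0$ has more than $w/a$ sites $x$ at which $\mathcal B_a^x$ occurs. This event is $(w+5a)$-local. The events $E_{a,w}$, for $w\ge\ell$ and dyadic $a\ge a_0$, cover $\mathcal A_\ell^c$.

Put $b=a^{d+2}$. If $w<b$, we use $P(E_{a,w})\le(2w+1)^dP(\mathcal B_a)$.

If $w\ge b$, walk around a spanning tree of the set, and every $b$ steps record the nearest point of $b\mathbb Z^d$. This places the set inside one of at most $C^{w/b}$ regions, each with at most $Cwb^{d-1}$ sites. Among the sites where $\mathcal B_a^x$ occurs, we can select $k=\lceil cw/a^{d+1}\rceil$ at mutual distances larger than $10a$. Their events are independent. For $a_0$ large we get
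$$P(E_{a,w})\le C^{w/b}\big(Cwb^{d-1}P(\mathcal B_a)/k\big)^k\le e^{-k}\le\exp(-cw^{1/(d+2)}).$$
Multiply these bounds by $(w+5a)^d$ and sum. $\square$

Let $(S_k)$ be the jump chain of $X$, and let $D_k$ be the number of distinct sites among $S_0,\dots,S_k$. The next proof uses a spectral bound along rays, restricted to good sites, in the spirit of [16] and [8].

**Proposition 2.2.** *(i) There is a variable $\Theta\ge0$ with $\mathbb E\Theta<\infty$ such that $D_k\le C\,S_k\cdot e_1+\Theta$ for all $k$.*

*(ii) On $\mathcal A_\ell$, the quenched probability of returning to $0$ after leaving $B(\ell)$, which equals $1-G_\ell(0)/G(0)$, is at most $2e^{-c\ell}$.*

**Proof:** If $x$ is good, then $c(x)\le C\pi(x)$ and $V(x+je_1)-V(x)\le C-\kappa j/4$ for all $j\ge0$. Write $x^j=x+je_1$. For finitely supported $f$, Cauchy–Schwarz gives
$$c(x)f(x)^2\le C\sum_{j\ge0}e^{-\kappa j/8}\,c(x^j,x^{j+1})\big(f(x^{j+1})-f(x^j)\big)^2.$$
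Summing over good $x$, we find a constant $\beta\in(0,1/2)$ such that $\beta\sum_{x\text{ good}}c(x)f(x)^2$ is at most half the Dirichlet energy of $f$.

On a finite set, let $\mathbf L$ be the matrix of the Dirichlet energy, with zero boundary values. Let $\mathbf B$ be the diagonal matrix with entries $\beta c(x)\mathbf 1_{x\text{ good}}$. Since $\mathbf L-\mathbf B\ge\mathbf L/2$ as quadratic forms,
$$(\mathbf L-\mathbf B)^{-1}(x,y)\le2\sqrt{R(x)R(y)}.$$
Expand this inverse as a sum over paths. The series converges, because $\mathbf L-\mathbf B$ is positive definite with nonpositive off-diagonal entries. Let the finite set increase to $\mathbb Z^d$, and put $N_k:=\#\{i\le k:S_i\text{ good}\}$. Using $(1-\beta)^{-1}\ge e^\beta$, we obtain
$$E^V_x\sum_ke^{\beta N_k}\mathbf 1_{S_k=y}\le2c(y)\sqrt{R(x)R(y)}.\tag{2.3}$$

Bound $R(0)$ and $R(y)$ by the resistances of rays in direction $e_1$, and use $\Xi s^{3/4}\le\eta s+C_\eta\Xi^4$ with $\eta$ small. These resistances are finite, and for $x=0$ the right side of (2.3) is at most
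$$\exp\big(\tfrac\kappa4y_1+\tfrac\beta8|y|+C(1+\Xi^4)\big).$$
Hence
$$\Sigma:=\sum_k\exp\big(\beta N_k-\tfrac\kappa4S_k\cdot e_1-\tfrac\beta4|S_k|\big)$$
has quenched mean at most $e^{C(1+\Xi^4)}$. By Jensen's inequality, $\mathbb E\log(1+\Sigma)<\infty$.

Let $\ell_0$ be the least integer $\ell\ge1$ for which $\mathcal A_\ell$ holds. It has finite mean by Lemma 2.1. Since $N_k\ge(D_k-\ell_0)/2$ and $|S_k|\le D_k$,
$$\tfrac\beta4D_k\le\tfrac\kappa4S_k\cdot e_1+\tfrac\beta2\ell_0+\log(1+\Sigma).$$
This proves (i).

For (ii), take $x=y=0$ in (2.3). The mean number of visits to $0$ is $c(0)R(0)$. On $\mathcal A_\ell$, every visit made after leaving $B(\ell)$ has $N_k\ge\ell/2$. $\square$

The walk visits infinitely many good sites, where its jump rate is bounded, so it does not explode. By (i), $X_t\cdot e_1\to\infty$ and
$$\sup_{s\le t}|X_s|\le C\,X_t\cdot e_1+\Theta.\tag{2.4}$$
Also, the set $\mathcal V_n$ of sites visited up to time $H(n)$ satisfies $\mathbb E|\mathcal V_n|\le Cn$.

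### 2.3. Rare events along the trajectory

**Lemma 2.3.** *For every event $E$ of the noise, $\mathbb E\,\#\{x\in\mathcal V_n:E^x\text{ occurs}\}\le Cn\,P^*(E)$.*

**Proof:** Suppose that $E$ is $L$-local. Let $\tau$ be the hitting time of $B(x,L+1)$. The quenched law of the path stopped at $\tau$ depends only on differences of $V$ outside $B(x,L)$. Therefore
$$\mathbb P(x\in\mathcal V_n,\ E^x)\le\mathbb P(\tau\le H(n))\,P(E).$$
The sum over $x$ of the first factor is at most $CL^d\,\mathbb E|\mathcal V_n|$. The general case follows by covering $E$. $\square$

From now on $\ell:=h^{C_0}$, where $C_0\ge2$ is fixed so that $P^*(\mathcal A_\ell^c)\le e^{-h^3}$ for large $h$.

A variable $\xi$ depending on $h$ is *almost local* if, for some $C$ and all large $h$, there is an $h^C$-local variable $\xi'$ with $P^*(|\xi-\xi'|>C)\le Ce^{-h^2}$. In that case, for some $C'$ and all $s$,
$$P^*(\xi>s+C')\le h^{C'}\big(P(\xi>s)+e^{-h^2}\big).\tag{2.5}$$
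The minimum of two almost local variables is almost local.

**Lemma 2.4.** *For any nonempty set of sites $D\subset B(2\ell)$, the variable $\max_{y\in D}\log G(y)$ is almost local.*

**Proof:** Take a dyadic $a\in[\ell^8,2\ell^8)$, and work on $\Omega_a\cap\bigcap_{y\in D}\mathcal A_\ell^y$. By Proposition 2.2(ii), $G_\ell(y)\le G(y)\le2G_\ell(y)$. By (2.2), $|W_{>a}|\le1$ on $B(4\ell)$. So deleting $W_{>a}$ from the potential changes $\log G_\ell(y)$ by at most $2$, and the resulting variables are $3a$-local. $\square$

The other almost local variables used below are handled in the same way, by deleting $W_{>a}$, whose first two derivatives on $B(a)$ are $O(\ell^{-2})$ on $\Omega_a$.

## 3. Deep valleys and hitting times

### 3.1. The probability of a deep valley

The map $g\mapsto a\,g(\kappa\,\cdot/a)$ multiplies $\|g\|^2$ by $a\kappa$. So (1.2) gives, for $a>0$,
$$\gamma a=\inf\big\{\tfrac12\|g\|^2:\ g(x)-\tfrac\kappa2x_1\ge a\text{ on }\partial O\text{ for some bounded open }O\ni0\big\}.\tag{3.1}$$

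**Proposition 3.1.** *As $h\to\infty$, $P^*(G(0)>e^h)\le e^{-\gamma h+o(h)}$.*

**Proof:** By Lemma 2.4 and (2.5), it is enough to prove the bound for $P$. Let $\mathcal C$ be the space of continuous functions that are $o(|x|)$ at infinity, with norm $\sup|u(x)|/(1+|x|)$. The field $W(h\,\cdot)/h\in\mathcal C$ has the law of $h^{-1/2}W$.

Suppose that $\frac12\|g\|^2<\gamma a$ with $a<1$, and put $U=g-\kappa x_1/2$. By (3.1), the component $O$ of $\{U<a\}$ containing $0$ is unbounded.

We have $|g(y+se_1)-g(y)|\le\|g\|\sqrt s$. This increment also tends to $0$ as $|y|\to\infty$, uniformly for bounded $s$: this is true for each $K_z$, and extends by density. So some $y\in O$ satisfies
$$U(y+se_1)\le\tfrac{1+a}2-\tfrac\kappa4s\qquad(s\ge0).$$
Join $0$ to $y$ by a polygonal line in $O$, and continue along this ray. Approximate the dilation of this curve by $h$ with a lattice path. If $W(h\,\cdot)/h$ lies in a small enough neighborhood of $g$ in $\mathcal C$, this path has resistance at most $Che^{a'h}$ for some $a'<1$. Hence $G(0)\le e^h$ on this neighborhood, for large $h$.

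For $\gamma'<\gamma$, finitely many such neighborhoods cover the compact set $\{\frac12\|g\|^2\le\gamma'\}$. By Schilder's theorem (Section 6), their complement has probability at most $e^{-\gamma'h+o(h)}$. $\square$

### 3.2. Entering a deep valley

**Proposition 3.2.** *For $\varepsilon>0$ and $n=\lceil t^{\gamma+\varepsilon}\rceil$, we have $\mathbb P(\mathcal L^*(H(n))\le t)\le Ce^{-c\sqrt h}$.*

This relies on two lemmas, whose proofs come after that of the proposition. We write $\|f\|$ for $\|f-f(0)\|$.

**Lemma 3.3.** *For every $\varepsilon>0$, there are $f\in C_c^\infty(\mathbb R^d)$ and a bounded open set $O\ni0$ such that:*

*(a) $\frac12\|f\|^2<\gamma+\varepsilon$, and $f(x)-f(0)-\kappa x_1/2>1$ on $\partial O$;*

*(b) on the half-line $\{se_1:s\le0\}$, $\nabla f$ is parallel to $e_1$ and $\partial_1f\le\kappa/4$.*

For a potential $U$, define the cost
$$\chi_{m,M}(U):=-\log P^U_0\big(X\text{ hits }me_1\text{ before leaving }B(M)\big).$$
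By the matrix-tree theorem, this probability is a ratio of two homogeneous polynomials in the conductances, of the same degree and with nonnegative coefficients. So for $M\ge m$, $\chi_{m,M}$ is a Lipschitz function of finitely many increments of $U$.

**Lemma 3.4.** *For every compact $I\subset(0,\infty)$ and $\eta>0$, there are integers $M\ge m\ge1$ such that $E\chi_{m,M}(W-bx_1/2)\le\eta m$ for all $b\in I$.*

**Proof of Proposition 3.2:** We prove the bound with $4\varepsilon$ in place of $\varepsilon$. Take $f$ and $O$ from Lemma 3.3, and $R_0$ such that $B(R_0-1)$ contains $O$ and the support of $f$. Take $m,M$ from Lemma 3.4, with $I=[\kappa/2,\kappa+2\|\nabla f\|_\infty]$ and $\eta=\varepsilon/(8R_0)$. Let $N$ be a multiple of $m$ in $[R_0h,2R_0h]$, and put
$$f_h(x):=h\,f\big((x-Ne_1)/h\big),\qquad \xi:=\sum_{0\le j<N/m}\chi_{m,M}\big((V+f_h)(jme_1+\cdot)\big).$$

Near $jme_1$, property (b) shows that $V+f_h$ equals $W-bx_1/2$ for some $b\in I$, up to a constant and an error $O(1/h)$. So $E\xi\le\varepsilon h/4+O(1)$. Lemma 6.2 gives $P(\xi>\varepsilon h/2)\le e^{-ch/\log h}$. Since $\xi$ is almost local, the event $\mathcal T:=\Omega_h\cap\{\xi\le\varepsilon h\}$ satisfies
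$$P^*(\mathcal T^c)\le Ce^{-c\sqrt h}.$$

On $\mathcal T$, consider the walk in the potential $V+f_h$. It reaches $Ne_1$ before time $H(3N)$ with probability at least $t^{-\varepsilon}$. By (a) and (2.2), the edges leaving $Ne_1+hO$ have total conductance at most $t^{-1-c}\pi(Ne_1)$, both computed in this potential. So the local time at $Ne_1$ before leaving that set is exponential with mean at least $t^{1+c}$. Thus
$$P_0^{V+f_h}\big(\mathcal L^*(H(3N))>t\big)\ge\tfrac12t^{-\varepsilon}\quad\text{on }\mathcal T.\tag{3.2}$$
We have $\|f_h\|^2=h\|f\|^2$. By Lemma 6.1 and (2.2), the Gaussian variable associated with $f_h$ is $O(h^{3/4})$ on $\mathcal T$. So the Cameron–Martin factor in (6.1) is at least $t^{-\gamma-2\varepsilon}$ on $\mathcal T$.

Let $k\ge1$ and $z_1=k$. Adding $f_h(\cdot-z)$ to the potential does not change it on $\{x_1\le k\}$, so it does not change the quenched law of the path up to $H(k)$. The Markov property, (6.1) and (3.2) give
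$$\mathbb P\big(\mathcal L^*(H(k))\le t<\mathcal L^*(H(k+3N)),\ X_{H(k)}=z\big)\ge\tfrac12t^{-\gamma-3\varepsilon}\,\mathbb P\big(\mathcal L^*(H(k))\le t,\ X_{H(k)}=z,\ \mathcal T^z\big).$$
The sum of the left side over $k$ and $z$ is at most $3N$. Lemma 2.3 bounds the mean number of $k\le n$ for which $\mathcal T^z$ fails at $z=X_{H(k)}$. Therefore
$$n\,\mathbb P\big(\mathcal L^*(H(n))\le t\big)\le6Nt^{\gamma+3\varepsilon}+CnP^*(\mathcal T^c).$$
Take $n=\lceil t^{\gamma+4\varepsilon}\rceil$. $\square$

**Proof of Lemma 3.3:** By (3.1), some $g_0\in\mathcal H$ satisfies (a), and (a) is an open condition in $\mathcal H$.

*Step 1: monotonicity on the half-line.* Let $g$ be the projection of $g_0$ on the closed convex cone generated by the $K_y$. Then $\|g\|\le\|g_0\|$ and $\langle g_0-g,K_y\rangle\le0$ for all $y$, that is, $g\ge g_0$. So $g$ satisfies (a). By approximation we may take $g=\sum_i\mu_iK_{y_i}$, a finite sum with $\mu_i>0$ and, if $d\ge2$, no $y_i$ on the first axis. If $d=1$, take directly a multiple of $K_{2/\kappa}$.

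On the open negative half-axis, $g$ is smooth and $\partial_1g\le0$. Move the origin slightly along this half-axis. Then (a) is preserved, and $g$ is smooth near the closed half-line in (b).

*Step 2: compact support.* At infinity, $|\nabla^jg(x)|\le C_j|x|^{-j}$ for all $j\ge0$. Multiply $g$ by a smooth cutoff at a large radius $L$, and split the removed part into dyadic annuli. By Lemma 6.1 and scaling, the piece at radius $2^iL$ has norm $O((2^iL)^{-1/2})$. So the cutoff changes $g$ by $O(L^{-1/2})$ in $\mathcal H$, and its gradient by $O(1/L)$. After mollifying, we obtain $f_0\in C_c^\infty$ that satisfies (a) and has $\partial_1f_0\le\kappa/4$ on the half-line.

*Step 3: the transverse gradient, for $d\ge2$.* Write $x=(x_1,x_\perp)$. Choose $\zeta_i\in C_c^\infty(\mathbb R^{d-1})$ equal to $x_i$ near $0$, and put
$$\theta_k(x):=\sum_{i=2}^d\partial_if_0(x_1e_1)\,\frac{\zeta_i(kx_\perp)}k.$$
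Each $\theta_k$ vanishes on the axis, and has the same transverse gradient as $f_0$ there. The Fourier formula of Lemma 6.1 gives
$$\|\theta_k\|^2\le Ck^{-2}\,k^{-(d-1)}\,k^{d+1}=C.$$
Since $\theta_k\to0$ uniformly, $\theta_k\to0$ weakly in $\mathcal H$. By Mazur's lemma, there are finite convex combinations $\theta$ of the $\theta_k$ with arbitrarily small norm. Take $f=f_0-\theta$. $\square$

**Proof of Lemma 3.4:** We use Lyapunov exponents, as in Zerner [19]. Fix $b>0$, and let $\Delta(x,y)$ be minus the logarithm of the probability of ever hitting $y$ from $x$ in the potential $W-bx_1/2$. It satisfies the triangle inequality. For neighbors $x,y$,
$$\Delta(x,y)\le C+\max_{|e|=1}|W(x+e)-W(x)|,\tag{3.3}$$
where $e$ ranges over lattice vectors. Translations of the noise are mixing. So by Kingman's theorem, for $z\in\mathbb Z^d$, $\Delta(0,kz)/k$ converges almost surely and in $L^1$ to a constant $\alpha(z)\ge0$. The function $\alpha$ is subadditive, homogeneous, and invariant under $z\mapsto\bar z:=(z_1,-z_\perp)$.

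Fix $N$ and let $k\to\infty$. By (2.4) for the drift $b$, with $P$-probability tending to one, some site $y$ has
$$y_1=kN,\qquad|y|\le CkN,\qquad\Delta(0,y)\le C\log(kN).$$
Let $z$ be a lattice point nearest to $y/k$. It ranges in a finite set, and $z_1=N$. Join $y$ to $kz$ by at most $d$ axis-parallel segments, each of length at most $k$. Apply (3.3), Lemma 6.2 and a union bound over the polynomially many possible segments. With probability tending to one, $\Delta(y,kz)\le C'k$, where $C'$ does not depend on $N$.

So some $z$ with $z_1=N$ has $\alpha(z)\le C'$. It follows that $2N\alpha(e_1)\le\alpha(z)+\alpha(\bar z)\le2C'$. As $N$ is arbitrary, $\alpha(e_1)=0$.

Hence $E\Delta(0,me_1)<\eta m$ for some $m$. By dominated convergence, $E\chi_{m,M}<\eta m$ for some $M$. This inequality persists in a neighborhood of $b$. Cover $I$ by finitely many such neighborhoods, take a common multiple of the values of $m$, and concatenate paths, enlarging $M$. $\square$

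### 3.3. The phase transition (proof of Theorem 1.2)

After the first visit to $x$, the total local time at $x$ is exponential with mean $G(x)$. Lemma 2.3 and Proposition 3.1 give
$$\mathbb P(\mathcal L^*(H(n))>t)\le\mathbb E\sum_{x\in\mathcal V_n}e^{-t/G(x)}\le nt^{-\gamma+o(1)}.$$
Together with Proposition 3.2, Borel–Cantelli along $t=e^j$, and monotonicity, this proves the assertion on $\mathcal L^*(H(n))$.

Now sort the sites according to the integer part of $\log G(x)$. If $\gamma>1$, we get $\mathbb EH(n)\le\mathbb E\sum_{x\in\mathcal V_n}G(x)\le Cn$. Then (i) follows from (2.4). If $\gamma\le1$, we get
$$\mathbb E\sum_{x\in\mathcal V_n}G(x)\mathbf 1_{G(x)\le t}\le nt^{1-\gamma+o(1)}.\tag{3.4}$$
Since a site with $G>t$ is visited with probability at most $nt^{-\gamma+o(1)}$, this gives $\mathbb P(H(n)>t)\le nt^{-\gamma+o(1)}$. As $H(n)\ge\mathcal L^*(H(n))$, we obtain $H(n)=n^{1/\gamma+o(1)}$ almost surely. Then (ii) follows from (2.4). $\square$

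## 4. The bottom of a deep valley

In Sections 4 and 5 we assume $\gamma<1$. Objects are defined at the origin, and a subscript $x$ denotes their translate to $x$.

### 4.1. Inner and outer potential

Let $\rho:=rh$, where $r>0$ is a small constant. The *inner noise* is the restriction of $\mathcal W$ to $\mathcal N:=\{|z|\le2\rho,\ s\le\rho\}$, and the *outer noise* is the rest. Write
$$Y(y):=\mathcal W(\psi_y\mathbf 1_{\mathcal N}),\qquad V=\widetilde V+Y-Y(0).$$
The field $\widetilde V$ depends only on the outer noise, and $Y$ vanishes outside $B(3\rho)$. On $B(\rho)$ we have $Y=W_{\le\rho}$ and $\widetilde V(y)=W_{>\rho}(y)-\kappa y_1/2$. For $y\in B(\rho)$,
$$\operatorname{Var}Y(y)=\sigma^2:=\|\psi\|_2^2\,\rho,\qquad |y|-C|y|^2/\rho\le v(y):=E(Y(y)-Y(0))^2\le|y|.\tag{4.1}$$

Let $A:=B(3\rho+1)\cap\mathbb Z^d$. Let $e^\Lambda$ be the effective resistance between $A$ and $B(\ell)^c$ in the potential $\widetilde V$. It depends only on the outer noise. The same resistance in the potential $V$ is $e^\Gamma$, where
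$$\Gamma:=\Lambda-Y(0).$$
Since $R(y)\ge e^\Gamma$ for $y\in A$,
$$\log G(y)\ge\Lambda-\widetilde V(y)-Y(y)\qquad(y\in A).\tag{4.2}$$

Let $\mathcal O:=\{|V|\le h/4\text{ on }B(4\rho)\}$. On $\mathcal O$, each site of $A$ is joined to $0$ by a path in $A$ of resistance at most $Cht^{1/4}$. Completing the unit current out of $A$ by an average of these paths gives $G_\ell(0)\le e^\Gamma+Cht^{1/4}$. With Proposition 2.2(ii) and (1.4), we get uniformly on $\mathcal O\cap\mathcal A_\ell\cap\{G(0)>\sqrt t\}$
$$G_\ell(0)\sim G(0)\sim e^\Gamma,\qquad G(y)\sim e^{-V(y)}G(0)\quad(y\in A).\tag{4.3}$$

We now fix the constants. Scaling, Gaussian concentration and (2.5) allow us to choose first $r$ small, and then $C_1$ large, so that for large $t$
$$P^*(\mathcal O^c)+P^*\Big(\sup_{B(\rho)}|\nabla^2\widetilde V|>C_1/h\Big)\le t^{-\gamma-1}.\tag{4.4}$$
Then choose $r_1\in(0,r/2)$ so that $C_1r_1\le\gamma/8$, and $v(y)\ge\frac9{10}|y|$ for $|y|\le r_1h$.

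### 4.2. Deep sites are regular

Given $\varepsilon,\delta>0$, call the origin *regular* if the following hold:

- **(R1)** $\mathcal O$ and $\mathcal A_\ell$ occur, and $G(0)\le t^{1+\delta}$.
- **(R2)** $|Y(0)/\sigma^2+\gamma|\le\varepsilon$.
- **(R3)** $|\nabla\widetilde V(0)|\le\varepsilon$, and $|\nabla^2\widetilde V|\le C_1/h$ on $B(\rho)$.
- **(R4)** $G(y)\le t^{1-3\delta}$ whenever $r_1h/2\le|y|\le2\ell$.

**Lemma 4.1.** *For every small $\varepsilon>0$ and every $\delta\in(0,\delta_0(\varepsilon))$,*
$$P^*\big(G(0)>t^{1-3\delta},\ 0\text{ is not regular}\big)\le t^{-\gamma-\gamma\delta+o(1)}.$$

**Proof:** Proposition 3.1, (4.4) and the choice of $\ell$ take care of (R1) and of the Hessian bound.

Put $h'=(1-3\delta)h$. For each remaining condition, we show that its failure together with $\log G(0)>h'$ has $P$-probability at most $e^{-\gamma h'-\eta h+o(h)}$, with $\eta\in(0,1)$ independent of $\delta$. These bounds are unchanged if the thresholds for $\log G$, $Y(0)$ and $h|\nabla\widetilde V(0)|$ move by $O(1)$. So (2.5) transfers them to $P^*$, and it suffices to take $4\gamma\delta<\eta$. By (4.3), we may replace $\log G(0)$ by $\Gamma$.

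*Condition (R2).* The variables $\Lambda$ and $Y(0)$ are independent. For fixed real $u$, Gaussian tilting, (4.2) and Proposition 3.1 give
$$E\big[e^{-uY(0)-u^2\sigma^2/2};\ \Gamma>h'\big]=P(\Gamma>h'-u\sigma^2)\le e^{-\gamma(h'-u\sigma^2)+o(h)}.$$
Markov's inequality with $u=\pm\varepsilon$ yields
$$P\big(\Gamma>h',\ |Y(0)/\sigma^2+\gamma|>\varepsilon\big)\le e^{-\gamma h'-\varepsilon^2\sigma^2/2+o(h)}.\tag{4.5}$$

*Condition (R3).* Suppose that the Hessian bound holds and $|\nabla\widetilde V(0)|>\varepsilon$. Moving a distance $\varepsilon h/C_1$ against the gradient, we find a lattice site $y\in B(\rho)$ with $\widetilde V(y)\le-ah$, where $a=\varepsilon^2/(3C_1)$. For each fixed $y\in B(\rho)$, the variables $Y(y)$ and $Y(0)$ have the same law given the outer noise. By (4.2),
$$P\big(\Gamma>h',\ \widetilde V(y)\le-ah\big)=P\big(\Lambda-Y(y)>h',\ \widetilde V(y)\le-ah\big)\le P\big(\log G(y)>h'+ah\big).$$
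Apply Proposition 3.1 and sum over $y$.

*Condition (R4).* Let $Y',\sigma',\Gamma'$ be the objects of Section 4.1 built with $\rho'=r_1h/8$ in place of $\rho$. On $\mathcal O\cap\mathcal A_\ell$ we may replace $\log G(0)$ by $\Gamma'$, as in (4.3). By (4.5) with $\varepsilon=\gamma/2$, we may then assume $Y'(0)\le-\gamma\sigma'^2/2$.

Fix $y$ with $|y|\ge r_1h/2$, and shift the noise by $\frac\gamma2\psi_0\mathbf 1_{s\le\rho'}$. Up to a constant, this adds to $V$ a nonnegative function that vanishes at $y$. By Rayleigh's principle, it does not decrease $G(y)$. The Cameron–Martin formula therefore gives
$$P(\log G(y)>h')\ge E\big[e^{-\gamma Y'(0)/2-\gamma^2\sigma'^2/8};\ \log G(y)>h'\big].$$
Hence
$$P\big(\log G(y)>h',\ Y'(0)\le-\gamma\sigma'^2/2\big)\le e^{-\gamma h'-\gamma^2\sigma'^2/8+o(h)}.$$
Sum over $|y|\le2\ell$. $\square$

### 4.3. Conditional law of the depth and the profile

Assume that $2\delta h\le\varepsilon\sigma^2$. Put
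$$w:=\Gamma-h,\qquad q:=e^w,\qquad\varphi(y):=e^{-V(y)}\mathbf 1_{|y|\le r_1h}\quad(y\in\mathbb Z^d).$$
Let $\mathcal U$ be the event that (R3) holds and $|(h-\Lambda)/\sigma^2-\gamma|\le2\varepsilon$. It depends only on the outer noise.

We call the origin a *bottom* if $\mathcal U$ occurs, $|w|\le2\delta h$, and $\varphi(y)<1$ for all $y\ne0$. By (4.2), a bottom has $G(0)\ge t^{1-2\delta}$. Two bottoms are more than $r_1h$ apart. So by (R4), **no other bottom lies within distance $2\ell$ of a regular bottom**.

Let $\tau$ be the hitting time of $A$, and let $\mathcal F$ be generated by the outer noise and the path stopped at $\tau$. As in Lemma 2.3, the inner noise is independent of $\mathcal F$, whatever the starting point of the walk. Given $\mathcal F$, the variable $w$ is Gaussian with mean $\Lambda-h$ and variance $\sigma^2$. Let $p$ be the value of its conditional density at $0$.

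**Proposition 4.2.** *Let $\varepsilon,\delta\to0$ as $t\to\infty$. Fix $u\in(0,1]$ and a bounded continuous function $f$ on $(0,\infty)\times\ell^1$. Uniformly on $\mathcal U$, for large $t$,*
$$\mathbb E\big[f(q,\varphi);\ \text{bottom},\ q>u\,\big|\,\mathcal F\big]=p\,\Big(p_*\int_u^\infty\!\!\int f(a,\phi)\,Q(d\phi)\,\frac{da}{a^{1+\gamma}}+o(1)\Big),\tag{4.6}$$
$$\mathbb E\big[q\|\varphi\|_1;\ \text{bottom},\ q\le u\,\big|\,\mathcal F\big]\le Cp\,u^{(1-\gamma)/2},\tag{4.7}$$
*where $C$ does not depend on $u$.*

**Proof:** On $\mathcal U$ and for $|w|\le2\delta h$, the conditional density of $w$ is
$$p\exp\Big(-w\,\frac{h-\Lambda+w/2}{\sigma^2}\Big)=p\,e^{-(\gamma+O(\varepsilon))w}.\tag{4.8}$$

Given $\mathcal F$ and $w$, the field $V$ is Gaussian on $B(r_1h)$, with mean
$$\widetilde V(y)+\frac{h-\Lambda+w}{2\sigma^2}\,v(y).$$
Its covariance is that of $Y-Y(0)$, minus $v(y)v(y')/(4\sigma^2)$. By (4.1) and (R3), the mean tends to $\gamma|y|/2$ and the covariance tends to $K_{y'}(y)$. So the finite-dimensional laws converge to those of $Z$, uniformly in the conditioning.

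By the choice of $r_1$, the mean is at least $\gamma|y|/4$ throughout $B(r_1h)$, and the variance is at most $|y|$. So the conditional probability of $V(y)<\gamma|y|/8$ is at most $e^{-c|y|}$. It follows that $\varphi$ converges in law to $e^{-Z}$ in $\ell^1$, and that $\sum_y\min(1,\varphi(y))$ has bounded conditional mean. The set $\{\phi:\phi(y)<1\text{ for all }y\ne0\}$ is a continuity set for the law of $e^{-Z}$. Integrating against (4.8) gives both assertions. $\square$

## 5. Supremum of the local time and aging

### 5.1. Negligible parts

Fix $T\ge1$ and put $n:=\lceil t^{\gamma+\delta^2}\rceil$. Call $x$ *approached* if $\tau_x\le H(n)$. For fixed small $\varepsilon$, and $\delta$ small enough depending on $\varepsilon$, the following hold as $t\to\infty$.

- **(N1)** $\mathbb P(H(n)\le Tt)\to0$. This follows from Proposition 3.2.
- **(N2)** The mean time spent before $H(n)$ at sites with $G\le t^{1-\delta}$ is $o(t)$. By (3.4), it is at most $t^{1+\delta^2-\delta(1-\gamma)+o(1)}$.
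- **(N3)** The mean number of approached sites that have $G>t^{1-3\delta}$ and are not regular tends to $0$. These sites lie in $\mathcal V_n+A$, so Lemmas 2.3 and 4.1 bound this mean by $t^{\delta^2-\gamma\delta+o(1)}$.

By a diagonal argument, we now let $\varepsilon,\delta\to0$ so slowly that (N1)–(N3) still hold, $2\delta h\le\varepsilon\sigma^2$, and $\ell^dt^{-\delta}\to0$.

For an approached bottom $x$, let $t\lambda_x$ be the local time at $x$ between $\tau_x$ and the next exit from $B(x,\ell)$.

**Lemma 5.1.** *Let $x$ be a regular bottom. Condition on the whole noise and on the path up to $\tau_x<\infty$. Uniformly in the conditioning, the law of $\lambda_x/q_x$ converges in total variation to the exponential law of mean one. Moreover, with probability $1-o(1)$, we have $\mathcal L(\infty,x)=t\lambda_x$ and*
$$\sup_{s\ge0}\sum_{|y|\le r_1h}\big|\mathcal L(s,x+y)-\varphi_x(y)\mathcal L(s,x)\big|\le t^{3/4}.\tag{5.1}$$

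**Proof:** By (1.4) for the killed walk, the walk hits $x$ before leaving $B(x,\ell)$ with probability at least $1-Cht^{1/4}/G_\ell(x)$. Its local time at $x$ before this exit is then exponential, with mean $G_\ell(x)\sim tq_x$. By Proposition 2.2(ii), it returns to $x$ after the exit with probability $o(1)$.

For (5.1), fix $y$, and put $J_s:=\mathcal L(s,x+y)-\varphi_x(y)\mathcal L(s,x)$ and $j(z):=E^V_zJ_\infty$. By (1.4), $\|j\|_\infty\le Cht^{1/4}$. The Markov property gives
$$E_z^VJ_\infty^2=2E_z^V\int_0^\infty j(X_s)\,dJ_s\le2\|j\|_\infty\big(G(x+y)+G(x)\big)\le Cht^{5/4+\delta}.$$
Doob's inequality for the martingale $J_s+j(X_s)$ yields $E_z^V\sup_s|J_s|\le t^{2/3}$. Sum over $y$ and use Markov's inequality. $\square$

Fix $u\in(0,1)$. Let $x_1,\dots,x_\nu$ be the approached bottoms with $q_x>u$, in increasing order of $\tau_x$, with ties broken lexicographically. Define
$$\mathrm{Err}:=\frac1t\sup_{s\le Tt}\sum_{y\in\mathbb Z^d}\Big|\mathcal L(s,y)-\sum_{i\le\nu}\mathcal L(s,x_i)\,\varphi_{x_i}(y-x_i)\Big|.$$

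**Lemma 5.2.** *For fixed $u$, the mean number of $i$ with $\tau_{x_i}\le Tt$ stays bounded as $t\to\infty$. For every $\eta>0$,*
$$\lim_{u\to0}\limsup_{t\to\infty}\mathbb P(\mathrm{Err}>\eta)=0.$$

**Pro:** Put
$$\mathcal M:=\sum_x\mathbb E\big[p_x;\ \mathcal U_x,\ \tau_x\le Tt\wedge H(n)\big].$$
By (4.6), the mean number of bottoms with $q_x>1$ and $\tau_x\le Tt\wedge H(n)$ is at least $c\mathcal M$. The irregular ones contribute $o(1)$, by (N3).

Each regular one has $\lambda_x>T$ with conditional probability at least $e^{-T}-o(1)$. In that case $X_{Tt}\in B(x,\ell)$, and this can happen for at most one regular bottom. So $\mathcal M\le C$, and (4.6) gives the first assertion.

We next locate the deep sites. By (N3), we may assume that all approached sites with $G>t^{1-3\delta}$ are regular. Let $y\in\mathcal V_n$ have $G(y)>t^{1-\delta}$, and let $x$ be the site minimizing $V$ in $B(y,2r_1h)$. By (4.3), $G(x)\ge G(y)/2$. By (R4), $|x-y|<r_1h/2$. So $x$ is approached, is regular, and minimizes $V$ over the sites of $B(x,r_1h)$.

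Now (4.3) and (R1) give $|w_x|\le2\delta h$. Since $h-\Lambda=-Y(0)-w$, conditions (R2) and (R3) give $\mathcal U_x$. Thus every such $y$ lies within $r_1h$ of a regular approached bottom.

For a regular bottom $x$, (4.3) bounds the conditional mean of the total time spent in $B(x,r_1h)$ by $2tq_x\|\varphi_x\|_1$. By (4.7), those with $q_x\le u$ and $\tau_x\le Tt\wedge H(n)$ contribute a mean time of at most $Ct\mathcal Mu^{(1-\gamma)/2}$. Those with $q_x>u$ are handled by (5.1) and the first assertion. All other sites are covered by (N1) and (N2). $\square$

### 5.2. Independence of the successive valleys

Put $\mathbf m_i:=(\lambda_{x_i},\varphi_{x_i})$ for $i\le\nu$. Let $\mu_u$ be the law of $(a\mathbf e,\phi)$, where $a,\mathbf e,\phi$ are independent, $a$ has density $\gamma u^\gamma a^{-1-\gamma}$ on $(u,\infty)$, $\mathbf e$ is exponential with mean one, and $\phi$ has law $Q$. For $i>\nu$, let the $\mathbf m_i$ be additional independent samples from $\mu_u$.

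**Proposition 5.3.** *For fixed $u$, the sequence $(\mathbf m_i)_{i\ge1}$ converges in law to an i.i.d. sequence with law $\mu_u$.*

**Proof:** Fix $k\ge1$ and bounded continuous functions $F$ and $f$. For a site $x$, list in order of approach the bottoms $x'$ such that
$$q_{x'}>u,\qquad\tau_{x'}<\tau_x,\qquad|x'-x|>2\ell.$$
Let $\Phi_x$ be $F$ evaluated at their marks $(\lambda_{x'},\varphi_{x'})$ if $x$ is approached and the list has exactly $k-1$ elements. Otherwise let $\Phi_x=0$.

The variable $\Phi_x$ is $\mathcal F_x$-measurable. Indeed, whether $x'$ is a bottom, and the values of $q_{x'}$ and $\varphi_{x'}$, depend only on the inner noise at $x'$ and the increments of $V$ in $B(x',\ell+1)$. These do not involve the inner noise at $x$. Moreover, the walk leaves $B(x',\ell)$ between $\tau_{x'}$ and $\tau_x$, so $\lambda_{x'}$ is known at time $\tau_x$.

If $x$ is a regular approached bottom with $q_x>u$, its list has $k-1$ elements exactly when $x=x_k$. Put $\bar f(a,\phi):=Ef(a\mathbf e,\phi)$. By (N3) and Lemma 5.1,
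$$\mathbb E\big[F(\mathbf m_1,\dots,\mathbf m_{k-1})f(\mathbf m_k);\ \nu\ge k\big]=\sum_x\mathbb E\big[\Phi_x\,\bar f(q_x,\varphi_x);\ x\text{ bottom},\ q_x>u\big]+o(1).$$
Condition each term on $\mathcal F_x$, and compare (4.6) for $\bar f$ with (4.6) for the constant $1$. Their ratio tends uniformly to $\mu_u(f)$. For $F=f=1$ the sum is at most $1+o(1)$, so the errors add up to $o(1)$. The left side therefore equals
$$\mu_u(f)\,\mathbb E\big[F(\mathbf m_1,\dots,\mathbf m_{k-1});\ \nu\ge k\big]+o(1).$$
On $\{\nu<k\}$, the same identity holds exactly by construction. Induction on $k$ finishes the proof. $\square$

### 5.3. Supremum of the local time (proof of Theorem 1.3)

Write $\mathbf m_i=(l_i,\phi_i)$, and define
$$l_i(s):=\min\Big\{l_i,\ \frac{\big(s-\sum_{j<i}l_j\|\phi_j\|_1\big)_+}{\|\phi_i\|_1}\Big\}.$$
These functions are $1$-Lipschitz, since $\|\phi_i\|_1\ge1$.

By (N3) and Lemmas 5.1 and 5.2, with probability tending to one, the local times at $x_1,x_2,\dots$ grow one after the other up to time $Tt$. Each reaches its final value $tl_i$ before the next starts to grow. For $s\le T$, put
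$$s':=\frac1t\sum_{i\le\nu}\mathcal L(st,x_i)\|\phi_i\|_1.$$
Then $\mathcal L(st,x_i)=t\,l_i(s')$ for $i\le\nu$, and $l_i(s')=0$ for $i>\nu$. Since the local times at time $st$ sum to $st$, we have $|s-s'|\le\mathrm{Err}$. Consequently
$$\sup_{s\le T}\Big|\frac{\mathcal L^*(st)}t-\max_il_i(s)\Big|\le2\,\mathrm{Err}.\tag{5.2}$$

To identify the limit, take a Poisson process $(s_i,a_i,\mathbf e_i,\varphi_i)$ with intensity $ds\,a^{-1-\gamma}da$ in the first two coordinates, and independent marks $\mathbf e_i,\varphi_i$ as above. Put $\lambda_i=a_i\mathbf e_i$. Up to a linear change of the coordinate $s$, which does not affect the functions $\lambda_i(\cdot)$, this is the process of Section 1.2. Its points with $a_i>u$, in the order of the $s_i$, have i.i.d. marks with law $\mu_u$.

The map from the sequence of marks to $(\max_il_i(s))_{s\le T}$ is almost surely continuous at such an i.i.d. sequence, since only finitely many indices matter. Proposition 5.3 thus gives convergence for each fixed $u$.

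As $\gamma<1$, the contribution to $\mathcal Y_2$ of the points with $a_i\le u$ tends to $0$ on bounded intervals when $u\to0$. So the limit for fixed $u$ converges almost surely, uniformly on $[0,T]$, to $\sup_i\lambda_i(\cdot)$. With (5.2) and Lemma 5.2, this proves the convergence of processes. By definition, $\sup_i\lambda_i(1)=\max(\mathcal I_1,\mathcal I_2)$.

It remains to treat the favorite site. By Lemma 6.1, $\mathcal H$ contains a function that vanishes at every lattice site except $e_1$. So $W(e_1)$ is nondegenerate given the other lattice values, and $\mathcal R_i$ has no atoms. The compensation formula then gives $\mathcal I_1\ne\mathcal I_2$ almost surely. Hence $(i,y)\mapsto\lambda_i(1)\varphi_i(y)$ has a unique maximum, at $(i^*,0)$, with a positive gap.

By Lemma 5.2, $F_t$ is therefore the site $x_i$ that maximizes $l_i(1)$, with probability tending to one as $t\to\infty$ and then $u\to0$. The convergence of the profile follows from the definition of $\mathrm{Err}$ and Proposition 5.3. $\square$

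### 5.4. Aging and favorite site (proof of Theorem 1.4)

Take $T=b$, and let $s\in\{1,b\}$. Let $i(s)$ be the first index for which $\sum_{j\le i}l_j\|\phi_j\|_1>s$. Almost surely, $s$ is not in the closed range of the stable subordinator $\mathcal Y_2$. So, with probability tending to one as $t\to\infty$ and then $u\to0$, we have $i(s)\le\nu$ and
$$0<\mathcal L(st,x_{i(s)})<t\,l_{i(s)}.$$
On this event the walk has already hit $x_{i(s)}$ by time $st$, and it is still within distance $\ell$ of that site.

For a regular bottom $x$, (1.5), (4.3) and (R4) give
$$\sup_{s\ge0}P^V_x\big(k_t/2<|X_s-x|\le\ell\big)\le2\sum_{|y|>k_t/2}\varphi_x(y)+C\ell^dt^{-\delta}.$$
Apply this at the hitting time of each $x_i$. For fixed $u$, the indices $i(s)$ are tight, and each $\phi_i$ is tight in $\ell^1$. Thus $|X_{st}-x_{i(s)}|\le k_t/2$ with probability tending to one, in the same double limit.

Distinct regular bottoms are more than $2\ell$ apart. So, up to events of vanishing probability, $|X_{bt}-X_t|\le k_t$ holds exactly when $i(1)=i(b)$. In the limit, this is the event that the range of $\mathcal Y_2$ misses $[1,b]$. Its probability is given by the generalized arcsine law [3, Chapter III], which is the formula in the theorem.

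In the same way, $|X_t-F_t|\le k_t$ corresponds to $i(1)$ maximizing $l_i(1)$. In the limit, this is the event $\mathcal I_1<\mathcal I_2$. $\square$

## 6. Appendix: estimates for the Brownian field

We use three classical facts on Gaussian measures [4].

- *Cameron–Martin formula.* For $g\in\mathcal H$, let $\hat g$ be the variable in the closed linear span of $W$ with $E[\hat gW(x)]=g(x)$. For $F\ge0$,
$$EF(W)=E\big[F(W+g)\,e^{-\hat g-\|g\|^2/2}\big].\tag{6.1}$$
The same holds for shifts of $\mathcal W$ by functions in $L^2$.
- *Concentration.* An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $s$ with probability at most $e^{-s^2/(2L^2)}$. In particular, the supremum of a bounded Gaussian process has a Gaussian tail.
- *Schilder's theorem.* For a centered Gaussian variable $W$ in a separable Banach space, the closed balls of $\mathcal H$ are compact, and $P(h^{-1/2}W\in F)\le\exp(-h\inf_F\frac12\|g\|^2+o(h))$ for closed sets $F$.

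**Lemma 6.1.** *If $f\in C_c^\infty(\mathbb R^d)$, then $f-f(0)\in\mathcal H$ and $\|f\|^2=c_d\int|\omega|^{d+1}|\mathscr Ff(\omega)|^2d\omega$, where $\mathscr F$ is the Fourier transform. There is a function $\mathsf m$, with $\int\mathsf m=0$ and $|\mathsf m(y)|\le C(1+|y|)^{-d-1}$, such that the Gaussian variable associated with $hf((\cdot-x)/h)$ is $\int\mathsf m(y)W(x+hy)\,dy$.*

**Proof:** By homogeneity and isotropy, $K_y(x)$ is a constant multiple of
$$\int(e^{i\omega\cdot x}-1)(e^{-i\omega\cdot y}-1)\,|\omega|^{-d-1}d\omega.$$
So $\int K_y\,\mathsf m(y)\,dy=f-f(0)$, where $\mathsf m$ is a suitable multiple of $(-\Delta)^{(d+1)/2}f$. This function has integral zero. It is either a test function or the half-Laplacian of one, which gives its decay. The remaining assertions follow from Plancherel's formula and scaling. $\square$

**Lemma 6.2.** *Let $z_1,\dots,z_N$ be distinct sites on an axis-parallel line, with $N\ge2$. Let $F_j$ be an $L$-Lipschitz function of the nearest-neighbor increments of $W$ in $B(z_j,M)$. Then, with $c=c(d,L,M)$,*
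$$P\Big(\sum_j(F_j-EF_j)>s\Big)\le\exp\Big(-\frac{cs^2}{N\log N}\Big).$$

**Proof:** The covariance of two such increments is a second difference of the Euclidean norm. So at distance $k$ it is $O(1/(1+k))$. Form the vector of all the increments involved, with repetitions. Its covariance matrix has absolute row sums at most $C\log N$, hence operator norm at most $C\log N$. The sum is a $C\sqrt N$-Lipschitz function of this vector, and Gaussian concentration applies. $\square$

**Lemma 6.3.** *We have $\gamma_1=1$, and $1<\gamma_d\le2+\sqrt2$ for $d\ge2$.*

**Proof:** If $g$ is admissible in (1.2), then $g(se_1)\ge1+s/2$ for some $s>0$. Hence
$$\tfrac12\|g\|^2\ge\frac{(1+s/2)^2}{2s}\ge1.$$
For $d=1$, the function $K_2$ gives equality.

Let $d\ge2$, and suppose that admissible functions $g_k$ satisfy $\frac12\|g_k\|^2\to1$. Then the corresponding values of $s$ tend to $2$. So $g_k(2e_1)\to2$ and $\|g_k-K_{2e_1}\|\to0$. On a ray at angle $\pi/4$ from $e_1$,
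$$K_{2e_1}(x)-x_1/2\le\min(|x|,\,1-c|x|).$$
Since $|g_k(x)-K_{2e_1}(x)|\le o(1)\sqrt{|x|}$, we get $g_k-x_1/2<1$ on the whole ray for large $k$. This contradicts admissibility.

For the upper bound, let $\theta,\theta'$ be independent uniform unit vectors, and put $m=E|\theta-\theta'|\le\sqrt2$. The function $g=2\,E[K_{2\theta}]/(2-m)$ equals $2$ on $\partial B(2)$, so it is admissible. It has $\frac12\|g\|^2=2/(2-m)\le2+\sqrt2$. $\square$

## References

[1] P. Andreoletti and A. Devulder. Localization and number of visited valleys for a transient diffusion in random environment. *Electron. J. Probab.* 20 (2015).

[2] P. Andreoletti, A. Devulder and G. Véchambre. Renewal structure and local time for diffusions in random environment. *ALEA* 13 (2016).

[3] J. Bertoin. *Lévy Processes*. Cambridge University Press (1996).

[4] V. I. Bogachev. *Gaussian Measures*. American Mathematical Society (1998).

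[5] J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. *Ann. Appl. Probab.* 3 (1993).

[6] R. Durrett. Multidimensional random walks in random environments with subclassical limiting behavior. *Comm. Math. Phys.* 104 (1986).

[7] N. Enriquez, C. Sabot and O. Zindy. Aging and quenched localization for one-dimensional random walks in random environment in the sub-ballistic regime. *Bull. Soc. Math. France* 137 (2009).

[8] A. Fribergh and A. Hammond. Phase transition for the speed of the biased random walk on the supercritical percolation cluster. *Comm. Pure Appl. Math.* 67 (2014).

[9] A. Fribergh and D. Kious. Scaling limits for sub-ballistic biased random walks in random conductances. *Ann. Probab.* 46 (2018).

[10] N. Gantert and Z. Shi. Many visits to a single site by a transient random walk in random environment. *Stochastic Process. Appl.* 99 (2002).

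[11] Z. Kabluchko, M. Schlather and L. de Haan. Stationary max-stable fields associated to negative definite functions. *Ann. Probab.* 37 (2009).

[12] K. Kawazu and H. Tanaka. A diffusion process in a Brownian environment with drift. *J. Math. Soc. Japan* 49 (1997).

[13] H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. *Compositio Math.* 30 (1975).

[14] R. Lyons and Y. Peres. *Probability on Trees and Networks*. Cambridge University Press (2016).

[15] P. Mathieu. Zero white noise limit through Dirichlet forms, with application to diffusions in a random medium. *Probab. Theory Related Fields* 99 (1994).

[16] A.-S. Sznitman. On the anisotropic walk on the supercritical percolation cluster. *Comm. Math. Phys.* 240 (2003).

[17] H. Tanaka. Recurrence of a diffusion process in a multidimensional Brownian environment. *Proc. Japan Acad. Ser. A* 69 (1993).

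[18] G. Véchambre. Almost sure behavior for the local time of a diffusion in a spectrally negative Lévy environment. arXiv:1703.08035.

[19] M. P. W. Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. *Ann. Probab.* 26 (1998).
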